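\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\evi}{evi}
\DeclareMathOperator{\evb}{evb}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\vdim}{vdim}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
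\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\GW}{\widetilde{GW}}

\title[Rational models and OGW invariants]{Rational models and open Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct the genus zero open Gromov--Witten potential of a closed relatively spin Lagrangian $L$ in a closed symplectic manifold over any field of characteristic zero, and prove its wall-crossing formula, without assuming that any moduli space is regular. The geometric input is a coherent system of global Kuranishi charts of the kind built by Hirschi and Hugtenburg. The potential comes from a strictly cyclic curved $A_\infty$-structure on $H^*(L;\Q)$. Over $\R$ this structure is equivalent to the de Rham Fukaya algebra, by an equivalence which controls the constant term of the potential. It follows that the real-valued invariants of Solomon--Tukachinsky and Hirschi--Hugtenburg, for point-like bounding cochains and rational constraints, are algebraic numbers. They are rational when $L$ is a rational homology sphere.
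\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A count of pseudoholomorphic disks with boundary on a Lagrangian $L\subset M$ can jump for two reasons: a disk can break in two, or its boundary can shrink to a point. Following a proposal of Joyce~\cite{Joy}, Fukaya~\cite{F11} corrected for the first of these by evaluating the potential
\[
\Psi(b)=\fm_{-1}+\sum_{k\geq0}\frac{1}{k+1}\langle\fm_k(b^{\otimes k}),b\rangle
\]
on a bounding cochain $b$. The second leaves a wall-crossing term, which counts spheres meeting $L$. Fukaya worked in Calabi--Yau threefolds. Solomon and Tukachinsky~\cite{ST21,ST22,ST23} treated all dimensions, assuming that the moduli spaces are regular and that evaluation maps are submersions. Hirschi and Hugtenburg~\cite{HH1,HH2,HH3} recently removed these assumptions by means of global Kuranishi charts.

These constructions obtain cyclic symmetry from differential forms, so the invariants they produce are real numbers. Fukaya conjectured that his are rational~\cite[Conjecture 8.1]{F11}. Hirschi and Hugtenburg record the expectation that theirs are rational or algebraic~\cite[\S1.2]{HH3}.

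The closest earlier result over $\Q$ is due to Haney~\cite[Theorem 1.1]{Han}. He replaces the cyclic pairing by an $\infty$-inner product on the pearly complex, defines a potential over any field of characteristic zero, and proves a wall-crossing formula. His theorem assumes that the relevant moduli spaces of pearly trees are regular, as they are for monotone Lagrangians, and he leaves open whether the pearly potential equals the de Rham one. Chen~\cite{Che} gives a geometric analogue of~\cite{ST21} over arbitrary rings under regularity assumptions, and sketches a virtual extension over $\Q$. There is also an approach to Calabi--Yau threefolds through linking numbers~\cite{Iac}, an algebraic theory of potentials without strict cyclic symmetry~\cite{GS}, and a construction of the Fukaya algebra itself over $\Z$~\cite{Rab}.

In this paper we construct a potential over $\Q$ without regularity, and identify it with the de Rham potential. We start from the data which define the de Rham theory, namely a \emph{coherent system} of global Kuranishi charts and Thom forms. The properties we use are stated in Section~\ref{floer}.

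\begin{theorem}[Summary of Theorems~\ref{model},~\ref{wall} and~\ref{compare}]\label{intromain}
Let $L$ be a closed connected relatively spin Lagrangian in a closed symplectic manifold $M$, let $J$ be any tame almost complex structure, and fix a coherent system for $J$.
\begin{enumerate}[label=(\roman*)]
\item There are a strictly cyclic curved $A_\infty$-structure on $H^*(L;\Q)$ and a constant term $\fm_{-1}$, both with rational coefficients and with bulk deformations included. They define a potential $\Phi$ over every field of characteristic zero.
\item The potentials for two almost complex structures are related by a change of variables defined over $\Q$, up to a rational count of spheres meeting $L$. If $[L]=0$ in $H_n(M;\Q)$, a choice of bounding chain removes this term.
\item Over $\R$, the potential $\Phi$ agrees with the de Rham potential up to a correction which involves only spheres. If $[L]=0$, it is the usual correction by spheres meeting the bounding chain.
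\end{enumerate}
\end{theorem}

Part (iii) gives arithmetic information about the existing invariants. In the next two statements the invariants are those of~\cite{ST21,ST23,HH3}, computed from a coherent system with rational interior constraints and the trivial local system. Section~\ref{comparison} allows any rank one local system.

\begin{corollary}\label{introalg}
The open Gromov--Witten invariants of any point-like weak bounding cochain, with real or complex coefficients, are algebraic numbers. Each Galois conjugate of this collection of numbers is the collection of invariants of a point-like weak bounding cochain over $\C$.
\end{corollary}

\begin{corollary}\label{introrat}
If $L$ is a rational homology sphere, these invariants are rational.
\end{corollary}

Corollary~\ref{introrat} is the counterpart of Fukaya's conjecture for these invariants, in every dimension and for every $M$. For general $L$ one should not expect rationality, since Walcher's mirror computations~\cite{W12} predict disk invariants in nontrivial number fields. Corollary~\ref{introalg} accounts on the symplectic side for algebraicity and for the Galois symmetry.

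The proof does not perturb any moduli space. We lift each differential form in the de Rham construction to a sheaf of commutative algebras which resolves $\Q$. A lifted form need not vanish when its degree exceeds the dimension of the space. So moduli spaces of negative virtual dimension now contribute to the structure equations, and they measure the failure of the zero-dimensional counts to be rational. These contributions are exact, for reasons of cohomological dimension. We remove them by a gauge transformation, after which each count is a period of a rational cohomology class.

Several of the tools are adapted from elsewhere. The lifted forms are a variant of Sullivan's~\cite{Sul}, used in the manner of differential characters~\cite{CS}. Our chains resemble Irie's de Rham chains~\cite{Iri}, and we pass between charts by a homotopy colimit, as Pardon does~\cite{Par}. The gauge argument is that of Goldman and Millson~\cite{GM}.

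We quote the construction of the charts and do not reprove it. Appendix~\ref{appendix} says where each property comes from, and points out two conventions that we make part of the definition of a coherent system. Both are automatic in the setting of~\cite{ST21,ST23}. We do not compare $\Phi$ with the pearly potential of~\cite{Han} or with the Kuranishi structures of~\cite{F11}. Nor do we claim that the rational model is strictly unital. Weak bounding cochains are handled through the bulk parameter of the unit of $M$.

\section{Cyclic potentials}\label{algebra}
This section fixes our algebraic conventions, recalls homotopy transfer in a form which keeps the constant term, and proves two lemmas about rationality. Gradings are cohomological, and signs follow the Koszul rule.

\subsection{Coefficients}
A \emph{gapped monoid} is a commutative monoid $G$ with homomorphisms $\omega\colon G\to\R_{\geq0}$ and $\mu\colon G\to2\Z$, such that $\omega^{-1}(0)=\{0\}$ and $\omega^{-1}([0,r])$ is finite for all $r$. Fix such a $G$ and graded variables $t_0,\dots,t_N$ with $|t_0|=2$, and put
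\[
\Lambda=\Q[[G]][[t_0,\dots,t_N]].
\]
The element $T^\beta$ corresponding to $\beta\in G$ has degree $\mu(\beta)$ and valuation $\omega(\beta)$. Each formal variable has valuation $1$. Tensor products with such rings are completed.

\begin{definition}
A \emph{coefficient ring} over a field $\Bbbk$ of characteristic zero is a ring $R=\Bbbk[[G']][[s,t_0,\dots,t_N]]$, with $G'$ gapped, together with a homomorphism $\Lambda\to R$ of the form
\[
T^\beta\mapsto\chi(\beta)T^{\beta'},\qquad t_j\mapsto t_j\text{ or }0 .
\]
Here $\chi\colon G\to\Bbbk^*$ is a character, and $\beta\mapsto\beta'$ is a homomorphism preserving $\omega$ and $\mu$.
\end{definition}

In applications, $\chi(\beta)=\hol_\nabla(\partial\beta)$ for a rank one local system $\nabla$ on $L$. Let $c\in R$ have degree $2$ and positive valuation. We write $f|_{t_0-c}$ for the image of a series $f$ when $c$ is subtracted from the image of $t_0$, and set
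\begin{equation}\label{supc}
f^c=f|_{t_0-c}+c\cdot(\partial_{t_0}f)|_{t_0-c}.
\end{equation}
Thus $f^c$ is simply the image of $f$ if $c=0$ or if $f$ is affine in $t_0$.

\subsection{Cyclic algebras}
Fix an integer $n$. Let $B$ be a commutative dg algebra over $\Q$, and let $V$ be a dg $B$-module with a graded skew-symmetric $B$-bilinear chain map
\[
\langle\cdot,\cdot\rangle\colon V\otimes V\to B[2-n].
\]
The basic example is $V=\Omega^*(L)[1]$ and $B=\R$. Scalar-valued expressions are graded using the shift by $2-n$, so $n$ does not enter the signs.

Suppose that we have multilinear operations $\fm_k$ of degree one on $V\otimes\Lambda$ for $k\geq0$, and elements $\fm_{-1},\Sigma\in(B\otimes\Lambda)[2-n]$ of degrees one and two. From now on the differential $d$ is not included in $\fm_1$. We require that $\fm_{-1}$, $\fm_0$, $\fm_1$ and $\Sigma$ have positive valuation and that $d\Sigma=0$. Put
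\[
y(b)=\sum_{k\geq0}\fm_k(b^{\otimes k}),\qquad
U(b)=\fm_{-1}+\sum_{k\geq0}\frac1{k+1}\langle\fm_k(b^{\otimes k}),b\rangle .
\]
Here $b$ is topologically nilpotent of degree zero. It may have coefficients in any complete graded associative algebra $\mathsf T$, and the pairing then has coefficients in $\mathsf T/[\mathsf T,\mathsf T]$. Since $\mathsf T$ can be free, an identity for all $b$ is the same as a sequence of multilinear identities.

\begin{definition}
These data form a \emph{cyclic algebra} over $B$ if, for every $b$ and every variation $\delta b$ of degree zero,
\begin{gather}
\delta U(b)=\langle y(b),\delta b\rangle,\label{cyc}\\
d\bigl(U(b)\bigr)+\langle y(b),db\rangle+\tfrac12\langle y(b),y(b)\rangle=\Sigma.\label{structure}
\end{gather}
\end{definition}

Equation~\eqref{cyc} is cyclic symmetry. Equation~\eqref{structure} combines the $A_\infty$-relations, paired with one more input, and the relation for $\fm_{-1}$.

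Suppose that $B=\R$ and that the pairing is nondegenerate. Set
\[
m(b)=db+y(b),\qquad \Psi(b)=\tfrac12\langle db,b\rangle+U(b).
\]
Then
\begin{equation}\label{overR}
\delta\Psi(b)=\langle m(b),\delta b\rangle,\qquad \tfrac12\langle m(b),m(b)\rangle=\Sigma,\qquad (d+y'_b)\,m(b)=0,
\end{equation}
where $y'_b$ is the derivative of $y$ at $b$. Over a coefficient ring with $\Bbbk\supset\R$, an element $b$ of degree zero and positive valuation is a \emph{bounding cochain} if $m(b)=0$. For $\xi$ of degree $-1$ and positive valuation, the flow $\dot b=d\xi+y'_b\xi$ preserves bounding cochains (cf.~\cite[\S4.3]{FOOO}). Convergent composites of these flows are \emph{gauge equivalences}. By~\eqref{overR}, $\Psi$ is constant along any path of bounding cochains.

\subsection{Necklaces and homotopy transfer}
Let $H$ be a finite-dimensional graded $\Q$-vector space with a nondegenerate skew pairing $(\cdot,\cdot)\colon H\otimes H\to\Q[2-n]$. Let $\mathsf T$ be the completed free algebra on $H^\vee$, and let $x\in\mathsf T\otimes H$ be the tautological element. For $f\in(\mathsf T/[\mathsf T,\mathsf T]\otimes\Lambda)[2-n]$, define $X_f$ by $\delta f=(X_f,\delta x)$. Then $\{f,f'\}=(X_f,X_{f'})$ is Kontsevich's necklace Lie bracket~\cite{Kon}. We keep the words of length zero, which are central.

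Choose $\hbar>0$ with $\omega\geq\hbar$ on $G\setminus\{0\}$. If $t^{\mathbf m}$ is a product of $\ell$ variables, give a word of length $k$ with coefficient $T^\beta t^{\mathbf m}$ the \emph{weight}
\begin{equation}\label{weight}
k-2+3\bigl(\ell+\omega(\beta)/\hbar\bigr).
\end{equation}
Weights add under the bracket, and only finitely many monomials lie below a given weight. Let $\fn$ be the complete Lie algebra spanned by the monomials of positive weight. Then $\cG=\exp\fn^0$ is a pro-unipotent group over $\Q$.

If $S\in\fn^1$ and $\{S,S\}$ is constant, the components of $X_S$ form a strictly cyclic curved $A_\infty$-structure on $H$, and $S$ is its potential. Its bounding cochains over a coefficient ring are the critical points of $S$ of positive valuation. For $f\in\fn^0$, the operator $\{f,\cdot\}$ is the variation $\delta x=-X_f$. So $\cG$ acts by invertible formal changes of the variable $x$, and the chain rule gives the following.

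\begin{lemma}\label{change}
An element $g\in\cG(\Bbbk)$ induces a bijection between the critical points of $S|_{t_0-c}$ and those of $(g\cdot S)|_{t_0-c}$. It preserves the values of the function and of its partial derivative in $t_0$.\qed
\end{lemma}

\emph{Transfer data} for a cyclic algebra $V$ are $B$-linear chain maps $i\colon B\otimes H\to V$ and $p\colon V\to B\otimes H$, and a $B$-linear operator $h$ of degree $-1$, such that
\[
\langle v,ix\rangle=(pv,x),\qquad dh+hd=1-ip,\qquad \langle hu,v\rangle=(-1)^{|u|}\langle u,hv\rangle .
\]
The next lemma is a form of the canonical model of~\cite{F11}. We include the proof because we need a general $B$ and cannot impose side conditions on $h$.

\begin{lemma}\label{transfer}
Let $b=b(x)$ be the unique solution of $b=ix-hy(b)$, write $y=y(b)$, and put $S=U(b)+\frac12\langle y,hy\rangle$. Then $S\in(B\otimes\fn)^1$ and
\[
X_S=py,\qquad \partial_{t_0}S=(\partial_{t_0}U)(b),\qquad dS+\tfrac12\{S,S\}=\Sigma .
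\]
\end{lemma}
\begin{proof}
The equation for $b$ is solved by iteration. The terms of $S$ of valuation zero have length at least three, so $S$ has positive weight. Let $\delta$ be an even variation of $x$ and $t_0$, and let $\delta_0U$ be the resulting variation of the coefficients of $U$. Since $\langle\delta y,hy\rangle=\langle y,h\,\delta y\rangle$, we get
\[
\delta S=(\delta_0U)(b)+\langle y,i\,\delta x-h\,\delta y\rangle+\langle y,h\,\delta y\rangle=(\delta_0U)(b)+(py,\delta x).
\]
This proves the first two identities. Next, $db=-dhy$ and $\langle dy,hy\rangle=\langle y,hdy\rangle$. So~\eqref{structure} gives
\begin{align*}
dS&=\Sigma+\langle y,dhy\rangle-\tfrac12\langle y,y\rangle+\tfrac12\langle y,hdy\rangle-\tfrac12\langle y,dhy\rangle\\
&=\Sigma-\tfrac12\langle y,ipy\rangle=\Sigma-\tfrac12(py,py).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{mc}
Suppose that $B=\R$ and that the pairing is nondegenerate. Work over a coefficient ring with $\Bbbk\supset\R$, with everything evaluated at some $t_0-c$. If $x$ is a critical point of $S$, then $b(x)$ is a bounding cochain and $\Psi(b(x))=S(x)$. Every bounding cochain is gauge-equivalent to one of this form.
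\end{lemma}
\begin{proof}
If $py=0$, then $m=y-dhy=hdy=hdm=-hy'_b(m)$ by~\eqref{overR}. Since $y'_b$ raises valuation, $m=0$. Hence $db=-y$, and $\langle db,b\rangle=\langle db,ix\rangle+\langle y,hy\rangle=\langle y,hy\rangle$. This gives $\Psi(b)=S(x)$.

Now let $b$ be any bounding cochain. Since $pd=0$, we have $dhd=d$. So the time-one flow of $\xi=-hdhb$ changes $b$ by $-dhb$ plus terms of higher valuation, and strictly raises the valuation of $dhb$. By iterating we reach $dhb=0$. Then $b=ipb+hdb=ipb-hy(b)$. Thus $b=b(x)$ for $x=pb$, and $py=-pdb=0$.
\end{proof}

\subsection{Two rationality lemmas}
\begin{lemma}\label{gauge}
Let $I\colon B\to\R$ be a map of commutative dg algebras over $\Q$. Suppose that $H^j(B)=0$ for $j>0$ and that $I$ is rational on cocycles of degree zero. Let $\widehat S\in(B\otimes\fn)^1$ satisfy $d\widehat S+\frac12\{\widehat S,\widehat S\}=\widehat\Sigma$, where $\widehat\Sigma$ has word length zero and its coefficients are cocycles of $B$ of degree at most zero. Then the $\cG(\R)$-orbit of $I(\widehat S)$ contains an element of $\fn^1$.
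\end{lemma}
\begin{proof}
Let $B'\subset B$ be spanned by the elements of negative degree and the cocycles of degree zero. It is a dg subalgebra, and $I(B')\subset\Q$. Suppose that the terms of $\widehat S$ of weight less than $w$ have coefficients in $B'$. The equation shows that $d\widehat S_w$ also has coefficients in $B'$. So the coefficients of $\widehat S_w$ of nonnegative degree are closed. Those of positive degree are therefore exact, and we write this part of $\widehat S_w$ as $df$, with $f$ of weight $w$. The gauge transformation
\[
\widehat S\mapsto e^{\operatorname{ad}f}\widehat S-\frac{e^{\operatorname{ad}f}-1}{\operatorname{ad}f}\,df
\]
preserves the equation, because $\widehat\Sigma$ is central. It changes $\widehat S$ by $-df$ plus terms of higher weight. Since $I\circ d=0$, it changes $I(\widehat S)$ by the action of $\exp I(f)\in\cG(\R)$. The iteration converges to an element with coefficients in $B'$.
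\end{proof}

The second lemma is a standard descent argument from rational homotopy theory (cf.~\cite{Sul}).

\begin{lemma}\label{descent}
If $S,S'\in\fn^1$ lie in the same $\cG(\R)$-orbit, then they lie in the same $\cG(\Q)$-orbit.
\end{lemma}
\begin{proof}
Modulo terms of weight greater than $w$, the group $\cG$ is a unipotent algebraic group over $\Q$. The elements carrying $S$ to $S'$ form a nonempty variety $Y_w$, which is a torsor under the stabilizer of $S$. For $w'\geq w$, the images of $Y_{w'}$ in $Y_w$ are torsors under a decreasing sequence of closed subgroups. They therefore stabilize to a torsor $Y_w^\infty$, and the maps $Y_{w'}^\infty\to Y_w^\infty$ are surjective. A fiber of such a map over a rational point is again a torsor under a unipotent group over $\Q$. Every such torsor has a rational point~\cite[III.2.1]{Ser}. So we can choose compatible rational points for $w=1,2,\dots$.
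\end{proof}

\section{Lagrangian Floer theory}\label{floer}
Let $(M^{2n},\omega)$ be closed, let $L\subset M$ be a closed connected Lagrangian with a relative spin structure, and let $J$ be tame. In this section we state the properties (S1)--(S7) of the de Rham theory of~\cite{HH1,HH3} that we use. No other facts about pseudoholomorphic curves enter the proofs.

\subsection{Charts and stabilizations}
Orbifolds have pure dimension, may have corners, and may be ineffective. Maps between them are taken up to $2$-isomorphism. For a vector bundle $E$, let $o_E$ be its rational orientation local system, placed in degree $-\rk E$. We write $o_W$ for that of the tangent bundle of $W$, and $o_\pi$ for that of the vertical tangent bundle of a submersion $\pi$. With these twists, densities and Thom forms have degree zero.

\begin{definition}
A \emph{chart} $\cK=(W,E,\sigma)$ is an orbifold $W$ with a vector orbibundle $E$ and a section $\sigma$ whose zero set is compact. Its space of rationally weighted orientations is
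\[
\fo(\cK)=\Gamma(W;o_W\otimes o_E^{-1}),
\]
the space of locally constant sections. It lies in degree $-\vdim\cK=\rk E-\dim W$.

A \emph{stabilization} $\pi\colon W'\to W$ is a composite of isomorphisms and vector bundle projections. It is equipped with the sum $F_\pi\to W'$ of the pullbacks of these bundles, and with the sum $\tau_\pi$ of their tautological sections. A \emph{stabilization of charts} $\cK'\to\cK$ includes in addition an identification
\[
(E',\sigma')=(\pi^*E\oplus F_\pi,\ \pi^*\sigma\oplus\tau_\pi).
\]
\end{definition}

The zero set of $\tau_\pi$ is a copy of $W$. The derivative of $\tau_\pi$ along it identifies $o_{F_\pi}$ with $o_\pi$, and hence $\fo(\cK')$ with $\fo(\cK)$. Given a form $\eta'$ on $E'$, let $\pi_\#\eta'$ be obtained by pulling back along $\id\oplus\tau_\pi\colon\pi^*E\to E'$ and then integrating along the fibers of $\pi^*E\to E$. When the supports allow these integrals, Fubini's theorem gives
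\begin{equation}\label{fubini}
(\pi\pi')_\#=\pi_\#\pi'_\#,\qquad \sigma^*\pi_\#\eta'=\pi_*\sigma'^*\eta'.
\end{equation}

For $K\subset E$, let $\widehat K$ be the union of the zero section and $[0,1]\cdot K$. A closed set $K\subset E$ is \emph{admissible} if it is proper over $W$ and $\sigma^{-1}(\widehat K)$ is compact. Likewise, a closed set $K\subset F_\pi$ is \emph{admissible} if it is proper over $W'$ and $\tau_\pi^{-1}(\widehat K)$ is proper over $W$.

\subsection{Systems of charts}
By Gromov compactness, the classes of stable disks lie in a gapped monoid $G\subset H_2(M,L;\Z)$. A \emph{disk tree} is a stable planar tree with legs, each of whose vertices carries a class in $G$ and a finite set of interior marks. A \emph{collapse tree} has no legs and a single edge. This edge joins a vertex representing a collapsed boundary to a sphere vertex, which carries interior marks and the class of a stable sphere. Isomorphisms of trees may permute the interior marks.

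The construction of~\cite{HH1} gives each tree a chart for the product of its moduli space with a cube, which has one coordinate $u_e\in[0,1]$ for each edge. To name the strata and fiber products of these charts, we give each edge one of five states:
\begin{itemize}
\item $\square$: the coordinate $u_e$ is free;
\item $0$ or $1$: we restrict to $u_e=0$ or $u_e=1$;
\item $\mathsf n$: we take the chart of the tree with $e$ contracted, and restrict to the boundary stratum with a node at $e$;
\item $\mathsf f$: we cut $e$ and take the fiber product of the two charts.
\end{itemize}
The result is a \emph{marked tree}. A \emph{face} $\Gamma'$ of $\Gamma$ is obtained by changing one $\square$ to $0$ or $1$, or by splitting a disk vertex along a new edge in state $\mathsf n$. The second case includes the collapse of a boundary without special points. Let $\Aut(\Gamma'/\Gamma)$ be the group of automorphisms of $\Gamma'$ inducing the identity on $\Gamma$.

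An \emph{arrow} is an isomorphism of the underlying trees which preserves states, except that it may change $0$ to $\mathsf n$ and $1$ to $\mathsf f$. An arrow induces a bijection on faces, and arrows between corresponding faces. A tree is \emph{reduced} if no edge is in state $0$ or $1$. Each $\Gamma$ has a canonical arrow $r\colon\Gamma\to\overline\Gamma$ to a reduced tree.

\begin{enumerate}[label=(S\arabic*),series=sys]
\item Each marked tree has a chart $\cK_\Gamma=(W_\Gamma,E_\Gamma,\sigma_\Gamma)$, with evaluation maps $\evb$ to $L$ at the legs and $\evi$ to $M$ at the interior marks. Each single map $\evb$ is a submersion on all strata. An edge of a disk tree in state $\mathsf f$ gives the fiber product over $L$. A collapse tree in state $\mathsf f$ gives $L\times_M\cK$, where the \emph{sphere chart} $\cK$ has no boundary and its evaluation map $\ev_0$ at the node is a submersion.
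\item The boundary of $\cK_\Gamma$ is $\coprod\cK_{\Gamma'}/\Aut(\Gamma'/\Gamma)$, taken over the faces of $\Gamma$. These identifications respect evaluation maps and fiber products, and the two descriptions of a corner of codimension two agree.
\item Arrows induce stabilizations of charts, functorially. These commute with evaluation maps, with fiber products, and with passage to faces.
\end{enumerate}

We define \emph{small} closed subsets $K\subset E_\Gamma$ by induction on $\dim W_\Gamma$. If $\Gamma$ is reduced, $K$ is small when it is admissible and its restriction to each face is small. Otherwise $K$ is small when it lies in a fiberwise product $K_0\times K_1$, where $K_0\subset E_{\overline\Gamma}$ is small and $K_1\subset F_r$ is admissible. The operator $r_\#$ is defined on forms with small support, and preserves this property.

\begin{enumerate}[resume*=sys]
\item Each reduced tree has a Thom form $\eta_\Gamma\in\Omega^*(E_\Gamma;o_{E_\Gamma})$ with small support. These forms are invariant under isomorphisms and multiplicative under fiber products over $L$. On $L\times_M\cK$ the form is restricted from a Thom form of $\cK$ with admissible support. For each face $\Gamma'$ of $\Gamma$ we have $r_\#(\eta_\Gamma|_{\Gamma'})=\eta_{\overline{\Gamma'}}$.
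\end{enumerate}

\subsection{The de Rham algebra}
By a \emph{chain model} $\mathbf X$ we mean a dg cyclic operad twisted by the orientation line of $L$. It consists of complexes $\mathbf X(A)$, functorial in bijections of finite sets $A$, and gluing chain maps of degree $n$,
\[
\circ_{a,a'}\colon\mathbf X(A)\otimes\mathbf X(A')\to\mathbf X\bigl((A\setminus a)\sqcup(A'\setminus a')\bigr).
\]
These are symmetric and associative, with the signs of transverse fiber products of oriented manifolds over $L$. As for any cyclic operad (cf.~\cite{Kon}), gluing in all possible ways and merging the cyclic orders defines a dg Lie bracket on
\[
\fg(\mathbf X)=\prod_{k\geq0}\Bigl(\mathbf X(\{1,\dots,k\})\otimes\Q[-1]^{\otimes k}\Bigr)_{\mathrm{cyc}}[2-n].
\]
The subscript denotes cyclic coinvariants. The factor $k=0$ is central.

Write $\fo_\Gamma=\fo(\cK_\Gamma)$ and define
\[
\cC(A)=\bigoplus_{\Gamma}(\fo_\Gamma)_{\Aut\Gamma},
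\]
the sum being over isomorphism classes of reduced trees with legs labeled by $A$. If $\Gamma$ has total class $\beta$ and $\ell$ interior marks, we raise the degree of its summand by the even number $\mu(\beta)+2\ell$ and give it the weight~\eqref{weight}, with $k=|A|$. This weight is positive by stability, and $\fg(\cC)$ is completed with respect to it. The differential is
\[
\partial[\Gamma;o]=\sum_{\Gamma'}\frac{1}{|\Aut(\Gamma'/\Gamma)|}\,[\overline{\Gamma'};\partial o],
\]
where $\partial o$ is the induced orientation of the face. Gluing creates an edge in state $\mathsf f$.

\begin{enumerate}[resume*=sys]
\item The trees with all edges in state $\square$ carry rationally weighted orientations whose sum $\mathbf M\in\fg(\cC)^1$ satisfies
\[
\partial\mathbf M+\tfrac12\{\mathbf M,\mathbf M\}=\boldsymbol\Sigma .
\]
Here $\boldsymbol\Sigma$ is the sum of the charts $L\times_M\cK$, where each sphere chart $\cK$ is oriented and has weight $1/\ell!$.
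\end{enumerate}

In words, the faces $u_e=0$ cancel the nodal faces, and the faces $u_e=1$ give the other two terms. This is the orientation statement behind the $A_\infty$-relations.

Fix closed homogeneous forms $\gamma_0=\pm1,\gamma_1,\dots,\gamma_N$ on $M$ with rational cohomology classes. For those of degree $n+1$, we ask that the class in $H^{n+1}(M,L)$ be rational. Put $|t_j|=2-|\gamma_j|$ and $\gamma=\sum t_j\gamma_j$. A generator of $\cC(A)$ determines a current on $L^A$ with coefficients in $\Lambda$,
\[
I[\Gamma;o]=T^\beta\,\evb_*\Bigl(\sigma_\Gamma^*(o\,\eta_\Gamma)\wedge\prod\evi^*\gamma\Bigr).
\]
By submersivity, integrating forms against all but one leg gives a smooth form on $L$. By (S4) and the theorems of Stokes and Fubini, $I$ respects differentials and gluing. So $U=I(\mathbf M)$ makes $\Omega^*(L)[1]$ a cyclic algebra over $\R$, which we call the \emph{de Rham algebra}. Its inhomogeneous term is
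\[
\Sigma=\int_L\zeta,\qquad \zeta=\sum_{\cK}\frac{T^\beta}{\ell!}\,(\ev_0)_*\Bigl(\sigma^*\eta\wedge\prod\evi^*\gamma\Bigr),
\]
where the sum is over the sphere charts. Up to an overall sign, its potential $\Psi$ is the superpotential of~\cite{ST21,HH3}. We also use the unit and fundamental class properties, which fix the sign of $\gamma_0$.

\begin{enumerate}[resume*=sys]
\item The function $1$ is a strict unit, $\partial_{t_0}U(b)=\langle1,b\rangle$, and $\partial_{t_0}\zeta=\pm\gamma$.
\end{enumerate}

\begin{definition}
A \emph{coherent system} is a collection of data satisfying (S1)--(S6).
\end{definition}

\subsection{Cylinder objects}
Two coherent systems, for $J_{-1}$ and $J_1$, are compared by a \emph{pseudo-isotopy} along a path of tame almost complex structures. We take $G$ large enough for the whole path.

\begin{enumerate}[resume*=sys]
\item There is a cyclic algebra on $\Omega^*([-1,1]\times L)[1]$ over $\Omega^*([-1,1])$ which restricts to the two de Rham algebras. Its inhomogeneous term is $\widetilde\Sigma=\int_L\widetilde\zeta$. The closed form $\widetilde\zeta$ is defined in the same way as $\zeta$, from charts for the parametrized moduli spaces of spheres. The two faces of such a chart are stabilizations of the sphere charts at the ends. Its Thom form has small support and is compatible with theirs as in (S4).
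\end{enumerate}

The de Rham count of spheres which meet $L$ along the path is
\[
\GW=-\int_{[-1,1]\times L}\widetilde\zeta .
\]

\section{Rational chains}\label{chains}
We now construct chain models and maps
\[
\cC\longleftarrow\cQ\longrightarrow\cP\otimes\Lambda
\]
which commute with the passage to currents. The first map will be a surjective quasi-isomorphism, and $\cP(\emptyset)$ will satisfy the hypotheses of Lemma~\ref{gauge}.

\subsection{Formal differential forms}
For a manifold with corners $Y$, regard $C^\infty(Y)$ merely as a vector space over $\Q$. Write $[f]$ for the generator of its symmetric algebra corresponding to $f$. Let $\cA^*$ be the sheaf associated to the presheaf of algebraic de Rham complexes over $\Q$ of the rings
\[
\Sym_\Q\bigl(C^\infty(Y)\bigr)/([1]-1).
\]
We call its sections \emph{formal forms}. Locally they are finite sums of products of symbols $[f]$ and $d[f]$. They form a commutative dg algebra and pull back under smooth maps. The rule $[f]\mapsto f$ defines a natural homomorphism
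\[
\rho\colon\cA^*\to\Omega^*.
\]
On an orbifold we take invariant sections in local uniformizing charts.

\begin{lemma}\label{formal}
Let $W$ be an orbifold with a rank one rational local system $o$ and a paracompactifying family of supports $\mathfrak S$. Then $\cA^*_{\mathfrak S}(W;o)$ computes $H^*_{\mathfrak S}(W;o)$. The map $\rho$ onto $\Omega^*_{\mathfrak S}(W;o)$ is surjective, and induces the change of coefficients from $\Q$ to $\R$. Every closed form with a rational class lifts to a closed formal form.
\end{lemma}
\begin{proof}
If $Y\neq\emptyset$, the ring above is a polynomial ring on a basis of a complement to $\Q\cdot1$. Its de Rham cohomology is $\Q$, so $\cA^*$ resolves the constant sheaf $\Q$. This persists on orbifolds, since taking invariants of a finite group is exact. If $\{\chi_a\}$ is a locally finite partition of unity, then $\sum[\chi_a]=1$, and $[\chi_a]$ vanishes off the support of $\chi_a$. Hence every sheaf of $\cA^0$-modules is fine, and so is acyclic for $\mathfrak S$. This applies to $\cA^*$ and to $\ker\rho$. As $\rho$ is surjective on stalks, the first two claims follow. For the last, choose a formal cocycle in the given class and correct it by the differential of a lift of a primitive.
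\end{proof}

\begin{lemma}\label{supports}
The admissible sets and the small sets form paracompactifying families, and small sets are admissible. Both notions are preserved by restriction to faces, by fiber products, and by products with admissible subsets of $F_\pi$ for an arrow $\pi$. For either family on a bundle $E\to W$, cohomology with supports in the family is $H^*(E,E\setminus W)$.
\end{lemma}
\begin{proof}
We have $\widehat{K\cup K'}=\widehat K\cup\widehat{K'}$ and $\widehat{K\times K'}\subset\widehat K\times\widehat{K'}$, and face maps are proper. So admissible sets are preserved by finite unions, by $K\mapsto\widehat K$, and by the three listed operations. The same follows for small sets by induction on dimension, using $F_{\pi\pi'}=\pi'^*F_\pi\oplus F_{\pi'}$.

We check that each member of either family has a neighborhood in that family. Let $K\subset E$ be admissible, and let $Y$ be a compact neighborhood of $\sigma^{-1}(\widehat K)$. The union of the rays $[1,\infty)\cdot\sigma(w)$, for $w\notin\operatorname{int}Y$, is closed and disjoint from $\widehat K$. Any closed neighborhood of $K$ which is proper over $W$ and misses these rays is admissible. For $F_\pi$, take $Y$ proper over the base of $\pi$ instead. For a small set on a nonreduced tree, take neighborhoods of $K_0$ and $K_1$. On a reduced tree, choose small neighborhoods on the finitely many faces. Then shrink an admissible neighborhood so that it misses the images of the closures of their complements.

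Finally, cohomology with supports is the direct limit of the groups $H^*(E,E\setminus\widehat K)$. Pushing radially outward retracts both $E\setminus\widehat K$ and $E\setminus W$ onto the complement of a large open disk bundle.
\end{proof}

So the Thom isomorphism holds for both families, with formal or ordinary forms. In particular, there is no cohomology below the degree of the Thom class. We use this to assemble the possible lifts of Thom forms into complexes.

\begin{definition}
For a stabilization $\pi$, let $\Theta(\pi)$ be the following complex in nonpositive degrees. In negative degrees it consists of the formal forms in $\cA^*(F_\pi;o_\pi)$ with admissible support. In degree zero it consists of pairs $(\theta,a)$, where $a\in\Q$ and $\theta$ is a cocycle with admissible support representing $a$ times the Thom class. We denote such a pair by $\theta$ and put $\vol(\theta)=a$. In negative degrees we put $\vol=0$.

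For a marked tree $\Gamma$, let $\Theta(\Gamma)$ consist of the $\xi\in\cA^*(E_\Gamma;o_{W_\Gamma})$ with small support such that
\begin{itemize}
\item $\xi$ has form degree less than $\rk E_\Gamma$, or is closed of form degree $\rk E_\Gamma$; and
\item $r_\#\rho(\xi)=o\,\eta_{\overline\Gamma}$ for some $o\in\fo_\Gamma$.
\end{itemize}
The element $o$ is unique, and vanishes in the lower degrees. We denote it by $\vol(\xi)$.
\end{definition}

\begin{lemma}\label{theta}
The maps $\vol\colon\Theta(\pi)\to\Q$ and $\vol\colon\Theta(\Gamma)\to\fo_\Gamma$ are surjective quasi-isomorphisms. These complexes are preserved by restriction to faces and by fiber products. For an arrow $\pi\colon\Gamma'\to\Gamma$, multiplication of formal forms defines maps
\[
\Theta(\pi)\otimes\Theta(\pi')\to\Theta(\pi\pi'),\qquad \Theta(\Gamma)\otimes\Theta(\pi)\to\Theta(\Gamma').
\]
All of these operations commute with $\vol$.
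\end{lemma}
\begin{proof}
The claim about $\Theta(\pi)\to\Q$ is the Thom isomorphism. On each fiber of $\pi$, the section $\tau_\pi$ has a single positive transverse zero. By Lemma~\ref{supports}, this gives
\begin{equation}\label{volume}
\pi_*\tau_\pi^*\rho(\theta)=\vol(\theta),\qquad\text{and so}\qquad \pi_\#\rho(\xi\theta)=\vol(\theta)\rho(\xi).
\end{equation}
In negative degrees the fiber integral vanishes for degree reasons.

Let $\Theta'$ be the complex defined by the first condition on $\xi$ alone. Let $\Theta''$ be the analogous truncated complex of ordinary forms on $E_{\overline\Gamma}$, where in the top degree we keep only cocycles with rational class. Both have cohomology $\fo_\Gamma$. Choose $\theta\in\Theta(r)$ with $\vol(\theta)=1$. Multiplication by $\theta$ takes Thom classes to Thom classes. So~\eqref{volume} and Lemma~\ref{formal} show that $r_\#\rho\colon\Theta'\to\Theta''$ is a surjective quasi-isomorphism. Its kernel is acyclic. Since $\Theta(\Gamma)$ is the preimage of $\fo_\Gamma\cdot\eta_{\overline\Gamma}$, this proves the claim about $\Theta(\Gamma)\to\fo_\Gamma$.

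The operations preserve the truncations, and they preserve supports by Lemma~\ref{supports}. It remains to check the second condition on $\xi$. For multiplication by $\Theta(\pi)$, use~\eqref{fubini} and~\eqref{volume}. For fiber products, use the multiplicativity in (S4). For a face $\Gamma'$ of $\Gamma$, let $\Gamma''$ be the corresponding face of $\overline\Gamma$. By (S3), the reduction of $\Gamma'$ factors through $\Gamma''$. The first step sends $\rho(\xi)|_{\Gamma'}$ to $(o\,\eta_{\overline\Gamma})|_{\Gamma''}$. By (S4), the second step sends this to $\partial o\cdot\eta_{\overline{\Gamma'}}$.
\end{proof}

\subsection{Strings of stabilizations}
Formal forms cannot be integrated along fibers. We therefore impose the identification of a chart with its stabilizations only up to coherent homotopy. A \emph{string} of length $q$ is a sequence of arrows
\[
\Gamma_0\xleftarrow{\pi_1}\Gamma_1\leftarrow\cdots\xleftarrow{\pi_q}\Gamma_q .
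\]
An isomorphism of strings is a commuting sequence of isomorphisms, so automorphism groups are finite. Define
\begin{equation}\label{strings}
\cQ_q(A)=\bigoplus\bigl(\Theta(\Gamma_0)\otimes\Theta(\pi_1)\otimes\cdots\otimes\Theta(\pi_q)\bigr)_{\Aut},
\end{equation}
summing over isomorphism classes of strings with legs labeled by $A$. Degree shifts and weights are as in $\cC$.

A face of $\Gamma_0$ determines a string of faces. Let $\partial$ be the sum of the restrictions to these strings, weighted by $1/|\Aut(\Gamma_0'/\Gamma_0)|$. Restriction uses the boundary isomorphism of orientation systems, which has degree one. Hence $\partial$ anticommutes with $d$. Moreover $\partial^2=0$ by (S2), because exchanging the two faces at a corner reverses the orientation. We give $\cQ_q$ the differential $d+\partial$. Gluing two strings term by term, and restricting exterior products of formal forms to the fiber products, makes $\cQ_q$ a chain model.

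These chain models form a simplicial object. Deleting $\Gamma_j$ multiplies two adjacent tensor factors if $j<q$, and applies $\vol$ to the last factor if $j=q$. Degeneracies insert an identity arrow with the element $1$. These maps commute with $d+\partial$ and with gluing, by Lemma~\ref{theta} and the commutativity of $\cA^*$.

Let $\cQ=\bigoplus_q\cQ_q[q]$ be the total complex, with differential $D$. The Eilenberg--Zilber shuffle map is associative and symmetric, so $\cQ$ is again a chain model. Define $\cQ\to\cC$ by $[\Gamma;\xi]\mapsto[\overline\Gamma;\vol(\xi)]$ in length zero, and by zero in positive length.

\begin{lemma}\label{resolution}
The map $\cQ\to\cC$ is a map of chain models, and is a surjective quasi-isomorphism in each weight.
\end{lemma}
\begin{proof}
Compatibility with the operations and surjectivity follow from Lemma~\ref{theta}. There are finitely many trees of a given weight, so the filtration by virtual dimension is finite. Passing to the associated graded complexes removes $\partial$. By Lemma~\ref{theta} and the exactness of coinvariants, we may then replace each summand of~\eqref{strings} by $(\fo_{\Gamma_0})_{\Aut}$. The resulting simplicial vector space is augmented to $\cC$. It has the extra degeneracy
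\[
(\Gamma_0\leftarrow\cdots\leftarrow\Gamma_q)\mapsto(\overline{\Gamma_0}\leftarrow\Gamma_0\leftarrow\cdots\leftarrow\Gamma_q).
\]
The required identities hold because an arrow $\Gamma_1\to\Gamma_0$ induces an isomorphism $\overline{\Gamma_1}\to\overline{\Gamma_0}$ commuting with the reductions. So the augmented complex is contractible.
\end{proof}

To define $\cP$, we forget the obstruction bundles and add the pieces needed for homotopy transfer. Let $\mathcal N$ be the deformation to the normal cone of the diagonal in $L\times L$, taken over $[0,1]$. It is the manifold obtained by attaching the normal bundle $TL$ to $L\times L\times(0,1]$ as the fiber over $0$. Its boundary is $TL\sqcup(L\times L)$. Each component of the natural map $\mathcal N\to L\times L$ is a submersion, also on the boundary. On $TL$, both components are the bundle projection.

A \emph{forest} is a finite disjoint union of marked trees, in which we now allow three kinds of auxiliary vertex, attached along edges in state $\mathsf f$:
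\begin{itemize}
\item a univalent vertex with space $L$;
\item a bivalent vertex with space $TL$;
\item a bivalent vertex with space $\mathcal N$, whose two faces are a $TL$-vertex and a pair of $L$-vertices.
\end{itemize}
The flags of a bivalent auxiliary vertex are ordered. We also allow the tree $\Delta$ with two legs and no vertex, whose space is $L$. The space $W_\Gamma$ of a forest is the corresponding fiber product. It is transverse, and each leg still evaluates submersively, because this property is preserved when two legs in different components are glued. An arrow of forests may, in addition to changing states, delete some $TL$-vertices. The projection $TL\to L$ makes every arrow a stabilization of the spaces $W_\Gamma$. Automorphism groups are still finite.

Define $\cP_q(A)$ by~\eqref{strings}, using strings of forests, and with $\Theta(\Gamma_0)$ replaced by the whole complex of compactly supported formal forms
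\[
\cA^*_c(W_{\Gamma_0};o_{W_{\Gamma_0}}).
\]
An element $\theta\in\Theta(\pi)$ acts by $\alpha\mapsto\pi^*\alpha\cdot\tau_\pi^*\theta$. As before, the total complex $\cP$ is a chain model. Disjoint union and the shuffle map make $\cP(\emptyset)$ a commutative dg algebra, whose unit is carried by the empty forest. Each $\cP(A)$ is a module over it, and gluing is bilinear.

Put $I[\Gamma;\alpha]=\evb_*\rho(\alpha)$ in length zero, and $I=0$ in positive length. We fix the sign convention for $\partial$ so that Stokes' theorem says that $I$ is a chain map on $\cP_0$. By~\eqref{volume}, $I$ takes the same value on the two simplicial faces of a string of length one. So $I$ is a chain map on $\cP$. It respects products and gluing.

Choose closed lifts $\widehat\gamma_j$ of the $\gamma_j$, and let $\widehat\gamma=\sum t_j\widehat\gamma_j$. Applying
\[
\xi\mapsto T^\beta\,\sigma_{\Gamma_0}^*\xi\cdot\prod\evi^*\widehat\gamma
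\]
to the first tensor factor defines a map of chain models $\cQ\to\cP\otimes\Lambda$. By~\eqref{fubini} and the definition of $\Theta(\Gamma)$, an element of $\cQ$ gives the same current through $\cP$ as through $\cC$.

\begin{lemma}\label{periods}
We have $H^j(\cP(\emptyset))=0$ for $j>0$. The map $I\colon\cP(\emptyset)\to\R$ is rational on cocycles of degree zero.
\end{lemma}
\begin{proof}
Order the summands lexicographically by $(q,\dim W_{\Gamma_0})$. This is a well-ordering, and $D-d$ strictly lowers it. The leading part of a $D$-cocycle $z$ of degree $j$ is therefore a $d$-cocycle. By Lemma~\ref{formal} and the quasi-isomorphisms $\Theta(\pi)\to\Q$, the $d$-cohomology of a summand in degree $j$ is
\[
H_c^{\dim W+q+j}(W;o_W)_{\Aut},\qquad W=W_{\Gamma_0},
\]
where the superscript is the form degree. This group vanishes if $q+j>0$. In that case we can subtract a $D$-coboundary and lower the leading part. This proves the first claim. It also reduces the second to the case in which $z$ involves only strings of length zero.

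In this case, represent a leading term by $[\Gamma;\alpha]$, with $\alpha$ invariant and closed of form degree $\dim W_\Gamma$. Write $\alpha=\alpha'+\alpha''$, where $\alpha'$ lives on the components without boundary and $\alpha''$ on the others. Then $[\Gamma;\alpha']$ is a $D$-cocycle. Its integral is the pairing of a rational cohomology class with the rational fundamental class, and so is rational. On a connected orbifold $W$ with nonempty boundary, $H_c^{\dim W}(W;o_W)\cong H_0(W,\partial W;\Q)=0$. So $\alpha''=d\lambda$ for some $\lambda$. Subtracting $[\Gamma;\alpha']+D[\Gamma;\lambda]$ removes this term, introduces only lower ones, and changes $I(z)$ by a rational number. The claim follows by induction.
\end{proof}

\subsection{The propagator}
Let $H=H^*(L;\Q)[1]$ with the Poincar\'e pairing, and put
\[
B=\cP(\emptyset),\qquad V=\cP(\{1\})[1-n].
\]
Gluing gives a skew pairing $V\otimes V\to B[2-n]$. The map $I$ carries it to the integration pairing on $\Omega^*(L)[1]$.

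\begin{lemma}\label{propagator}
There are transfer data from $V$ to $H$. They are carried by $I$ to transfer data for $\Omega^*(L)[1]$, which extend fiberwise to $\Omega^*([-1,1]\times L)[1]$.
\end{lemma}
\begin{proof}
Represent a basis of $H$ by closed formal forms on $L$. Placing them on an $L$-vertex defines $i$, and we define $p$ to be its adjoint. Gluing with an element of $\cP(\{1,2\})$ is a $B$-linear operator on $V$. We normalize the sign so that $[\Delta;1]$ acts as the identity. The operator $ip$ is then given by $[L\times L;\varpi]$, where the formal cocycle $\varpi$ is the K\"unneth expression for the class of the diagonal. Both kernels are invariant under exchange of the two legs.

The diagonal sweeps out a compact neat submanifold $L\times[0,1]\subset\mathcal N$. Let $\kappa$ be a compactly supported formal cocycle representing its Thom class. The restriction of $\kappa$ to $L\times L$ is $\varpi+d\lambda$ for some $\lambda$. The restriction to $TL$ is a Thom cocycle. For the arrow $\pi\colon TL\to\Delta$, its pullback to $F_\pi=\pi^*TL$ is an element $\theta\in\Theta(\pi)$ with $\vol(\theta)=1$ and $\tau_\pi^*\theta=\kappa|_{TL}$. Up to overall signs, the differentials of
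\[
[\Delta\leftarrow TL;1\otimes\theta],\qquad[\mathcal N;\kappa],\qquad[L\times L;\lambda]
\]
are the successive differences in the sequence
\[
[\Delta;1],\quad[TL;\kappa|_{TL}],\quad[L\times L;\varpi+d\lambda],\quad[L\times L;\varpi].
\]
A signed sum $P$ of these three chains therefore satisfies $DP=[\Delta;1]-[L\times L;\varpi]$. Average $P$ over the exchange of legs, and let $h$ be the operator it defines. Then $dh+hd=1-ip$. The kernel of $h$ has the same symmetry as that of the identity, so $h$ is graded self-adjoint.

After applying $I$, these operators are given by pullback, multiplication by a fixed form, and integration along the fibers of a submersion. They therefore act on smooth forms, also in families.
\end{proof}

These choices depend only on $L$, and we fix them from now on. Let $S^{\dR}\in(\R\otimes\fn)^1$ be the transfer of the de Rham algebra.

\section{The open Gromov--Witten potential}\label{potential}
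\subsection{Inhomogeneous terms}
Call a series in $\Lambda\otimes\R$ \emph{spherical} if it involves only classes in the image of $H_2(M;\Z)$. The collapse of boundaries forces a spherical correction to $\fm_{-1}$, which we now define.

For each sphere chart $\cK=(W,E,\sigma)$, choose a closed lift $\xi$, with admissible support, of its oriented Thom form. Let $Z=\ev_0^{-1}(L)$, an orbifold without boundary. The restrictions of the forms $\xi/\ell!$ define a cocycle $\widehat{\boldsymbol\Sigma}\in\fg(\cQ)$ lifting $\boldsymbol\Sigma$. Its image in $B\otimes\Lambda$ is
\[
\widehat\Sigma=\sum_{\cK}[Z;\alpha|_Z],\qquad \alpha=\frac{T^\beta}{\ell!}\,\sigma^*\xi\cdot\prod\evi^*\widehat\gamma .
\]
In particular, $\Sigma=I(\widehat\Sigma)$ has rational coefficients. By Lemma~\ref{formal}, the part of $\alpha|_Z$ of form degree greater than $\dim Z$ equals $d\lambda$ for a compactly supported formal form $\lambda$ on $Z$. Put
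\[
\Xi=\sum_{\cK}[Z;\lambda],\qquad \varepsilon_0=I(\Xi)=\sum_{\cK}\int_Z\rho(\lambda).
\]
Changing the primitives $\lambda$ changes $\varepsilon_0$ by a spherical series with rational coefficients.

\begin{definition}
A \emph{sphere correction} is a series $\varepsilon$ which differs from $\varepsilon_0$ by a spherical element of $\Lambda$ of the same degree and of positive valuation.
\end{definition}

\begin{lemma}\label{spheres}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $C$ is a smooth rational chain in $M$ with $\partial C=L$, then $\int_C\zeta$ is a sphere correction.
\item Given a pseudo-isotopy and sphere corrections $\varepsilon_{\pm1}$ at its ends, the spherical series
\[
\GW_\Q=\GW+\varepsilon_1-\varepsilon_{-1}
\]
has rational coefficients. It vanishes if both corrections come from the same chain $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue one coefficient and one chart at a time.

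(a) Take the component of $\alpha$ of form degree $\dim Z+1$. The pair $(\alpha,\lambda)$ defines a rational class in the compactly supported cohomology of $(W,Z)$. Its image under the Gysin map of $\ev_0$ is a class in $H^{n+1}(M,L;\Q)$, represented over $\R$ by the fiber integrals of $\rho(\alpha)$ and $\rho(\lambda)$. Pairing with $[C]\in H_{n+1}(M,L;\Q)$ shows that $\int_C\zeta-\varepsilon_0$ is rational.

(b) Let $\pi\colon Z'\to Z$ be a stabilization of the chart $L\times_M\cK$. Define $\Theta(Z')$ as for a tree with reduction $\pi$. The recipe for $\varepsilon_0$ applies to any cocycle $\xi'\in\Theta(Z')$ lying over the given orientation. We claim that the result modulo $\Q$ is again the contribution of $\cK$ to $\varepsilon_0$. For $\xi'=\xi\theta$ with $\vol(\theta)=1$, use the primitive $\pi^*\lambda\cdot\tau_\pi^*\theta$ and~\eqref{volume}. By Lemma~\ref{theta}, any other choice differs from this one by $d\xi''$ with $\pi_\#\rho(\xi'')=0$. This changes the primitive by a multiple of $\sigma^*\xi''\cdot\prod\evi^*\widehat\gamma$, whose integral vanishes by~\eqref{fubini}. The claim follows.

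Now lift the Thom form of the parametrized chart to a formal cocycle with small support. We obtain a formal cocycle $\widetilde\alpha$ on the cobordism $\widetilde Z=\ev_0^{-1}(L)$. Consider its component of form degree $\dim\widetilde Z$, and choose primitives $\lambda_{\pm1}$ on the two faces $Z'_{\pm1}$. These define a rational class relative to the boundary, so
\[
\int_{\widetilde Z}\rho(\widetilde\alpha)-\int_{Z_1'}\rho(\lambda_1)+\int_{Z'_{-1}}\rho(\lambda_{-1})\in\Q .
\]
By the claim, this is the corresponding term of $-\GW_\Q$ modulo $\Q$. The last assertion is Stokes' theorem for $\widetilde\zeta$ on $[-1,1]\times C$.
\end{proof}

\begin{theorem}[Rational model]\label{model}
For every coherent system and every sphere correction $\varepsilon$, there is an element $S\in\fn^1$, with rational coefficients, such that
\[
S^{\dR}-\varepsilon\in\cG(\R)\cdot S .
\]
It satisfies $\frac12\{S,S\}=\Sigma$ and is unique up to the action of $\cG(\Q)$. In particular, $X_S$ is a strictly cyclic curved $A_\infty$-structure on $H^*(L;\Q)$.
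\end{theorem}
\begin{proof}
We first lift $\mathbf M$ to an element $\widehat{\mathbf M}\in\fg(\cQ)^1$ with
\[
D\widehat{\mathbf M}+\tfrac12\{\widehat{\mathbf M},\widehat{\mathbf M}\}=\widehat{\boldsymbol\Sigma}.
\]
Suppose that this has been done in weights less than $w$. The weight $w$ part $O$ of $\widehat{\boldsymbol\Sigma}-\frac12\{\widehat{\mathbf M},\widehat{\mathbf M}\}$ is then determined, since weights are positive. It is closed, by the Jacobi identity and the fact that $\widehat{\boldsymbol\Sigma}$ is closed and central. Its image in $\fg(\cC)$ is $\partial\mathbf M_w$, by (S5). For any lift $\mathbf M'$ of $\mathbf M_w$, the difference $O-D\mathbf M'$ is thus a cocycle in the kernel of $\fg(\cQ)\to\fg(\cC)$. This kernel is acyclic by Lemma~\ref{resolution}. Adding a primitive in the kernel to $\mathbf M'$ completes the step.

Map $\widehat{\mathbf M}$ to $\fg(\cP)\otimes\Lambda$. Gluing copies of $b$ to all of its legs defines a function $U(b)$, and gluing them to all legs but one defines $y(b)$. The symmetry and associativity of gluing give~\eqref{cyc}, and turn the displayed equation into~\eqref{structure}. So $V$ is a cyclic algebra over $B=\cP(\emptyset)$ with inhomogeneous term $\widehat\Sigma$. The map $I$ carries its operations to those of the de Rham algebra.

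By Lemmas~\ref{transfer} and~\ref{propagator}, we obtain $\widehat S\in(B\otimes\fn)^1$ with
\[
I(\widehat S)=S^{\dR},\qquad D\widehat S+\tfrac12\{\widehat S,\widehat S\}=\widehat\Sigma .
\]
Since $\Xi$ is central, $\widehat S-\Xi$ satisfies the same equation with right side $\widehat\Sigma-D\Xi$. The coefficients of this right side are cocycles of nonpositive degree. Lemmas~\ref{periods} and~\ref{gauge} show that the $\cG(\R)$-orbit of $S^{\dR}-\varepsilon_0$ contains a rational element. Adding the rational constant $\varepsilon_0-\varepsilon$ gives $S$.

The equation for $S$ follows from that for $S^{\dR}$, because $\cG$ preserves the bracket and fixes constants. Uniqueness is Lemma~\ref{descent}.
\end{proof}

\subsection{Wall-crossing}
By (S6), the weak Maurer--Cartan equation $m(b)=c\cdot1$ in the de Rham algebra is the ordinary Maurer--Cartan equation at $t_0-c$. We take this as the definition in the rational model.

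\begin{definition}
Let $R$ be a coefficient ring over any field of characteristic zero. A \emph{weak bounding cochain} of $S$ is a pair $(x,c)$ of elements $x\in(H\otimes R)^0$ and $c\in R^2$ of positive valuation, such that $X_S(x)|_{t_0-c}=0$. In the notation~\eqref{supc}, its \emph{open Gromov--Witten potential} is
\[
\Phi(x,c)=S^c(x)\in R .
\]
\end{definition}

When $c=0$, this is an ordinary bounding cochain, and $\Phi$ is given by the formula in the introduction applied to the rational operations.

\begin{theorem}[Wall-crossing formula]\label{wall}
Let $S_{\pm1}$ be rational models of coherent systems for tame almost complex structures $J_{\pm1}$, joined by a pseudo-isotopy. Then there is $g\in\cG(\Q)$ with
\[
g\cdot S_{-1}=S_1+\GW_\Q .
\]
Over every coefficient ring, $g$ induces a bijection $(x_{-1},c)\mapsto(x_1,c)$ of weak bounding cochains, and
\[
\Phi_{-1}(x_{-1},c)=\Phi_1(x_1,c)+(\GW_\Q)^c .
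\]
If $L$ bounds a rational chain $C$ and both sphere corrections are defined by $C$, then the last term is zero.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{transfer} to the cyclic algebra of (S7). Let $u$ be the coordinate on $[-1,1]$, and write the result as $S^{\dR}_u+du\,f_u$, with $f_u\in(\R\otimes\fn)^0$. The $du$-component of its equation is
\[
\partial_uS^{\dR}_u=-\{f_u,S^{\dR}_u\}+\iota_{\partial_u}\widetilde\Sigma .
\]
The path $-f_u$ integrates to a path in $\cG(\R)$, since it does so in each finite-dimensional quotient. Constants are fixed by $\cG$. Hence $S_{-1}^{\dR}$ and $S_1^{\dR}+\GW$ lie in the same $\cG(\R)$-orbit.

By Theorem~\ref{model}, the same is true of $S_{-1}$ and $S_1+\GW+\varepsilon_1-\varepsilon_{-1}$. Both are rational, by Lemma~\ref{spheres}. So Lemma~\ref{descent} gives $g$. The formula for the potentials follows from Lemma~\ref{change}, and the last assertion from Lemma~\ref{spheres}(b).
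\end{proof}

\section{Comparison with the de Rham invariants}\label{comparison}
A \emph{weak bounding cochain} of the de Rham algebra, of curvature $c$, is an element $b$ of degree zero and positive valuation with $m(b)=c\cdot1$. Note that $\langle1,b\rangle=\pm\int_Lb$. By cyclic symmetry and unitality, $\langle1,d\xi+y'_b\xi\rangle=0$ for all $\xi$. So gauge equivalences preserve $\langle1,b\rangle$. By (S6),
\begin{equation}\label{shift}
\Psi(b)|_{t_0-c}=\Psi(b)-c\,\langle1,b\rangle .
\end{equation}
The left side is gauge-invariant, and hence so is $\Psi(b)$.

\begin{theorem}\label{compare}
Let $R$ be a coefficient ring over a field containing $\R$. To each weak bounding cochain $(x,c)$ of $S$ one can associate a de Rham weak bounding cochain $b$ of curvature $c$, in such a way that every gauge class occurs and
\[
\Phi(x,c)=\Psi(b)-\varepsilon^c,\qquad
(\partial_{t_0}S)(x)|_{t_0-c}=\langle1,b\rangle-(\partial_{t_0}\varepsilon)|_{t_0-c}.
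\]
\end{theorem}
\begin{proof}
Evaluate everything at $t_0-c$. By Theorem~\ref{model} and Lemma~\ref{change}, the critical points of $S$ correspond to those of $S^{\dR}-\varepsilon$, with the same values and the same $t_0$-derivatives. Lemma~\ref{mc} sends these to bounding cochains $b$ and reaches every gauge class. The value of $S^{\dR}$ is~\eqref{shift}. Its $t_0$-derivative is $\langle1,b\rangle$, by Lemma~\ref{transfer} and (S6). Substituting in~\eqref{supc} gives both formulas.
\end{proof}

We recall how invariants are read from $\Psi$ in~\cite{ST21,ST23,HH3}. If $[L]=0$ in $H_n(M;\Q)$, choose a rational chain $C$ with $\partial C=L$ and put
\[
\overline\Psi(b)=\Psi(b)-\int_C\zeta .
\]
If $[L]\neq0$, let $\overline\Psi(b)$ be obtained from $\Psi(b)$ by deleting the monomials $T^{\beta'}t^{\mathbf m}$ which are free of $s$ and for which $\beta$ is spherical. Up to signs and factorials, the open Gromov--Witten invariants are coefficients of $\overline\Psi(b)$. The cochain $b$ is \emph{point-like} if $\int_Lb=s$, where $|s|=1-n$.

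Let $R$ be a coefficient ring over $\C$, defined by a rank one local system. Let $\Bbbk_0\subset\C$ be the field generated by its holonomies. Fix $a\in R$ of degree $1-n$ and positive valuation, with coefficients in $\Bbbk_0$. The main cases are $a=\pm s$ and $a=0$. Let $\mathcal V(a)$ be the set of values $\overline\Psi(b)$, as $b$ ranges over the weak bounding cochains with $\langle1,b\rangle=a$.

\begin{theorem}\label{algebraic}
Every element of $\mathcal V(a)$ has coefficients algebraic over $\Bbbk_0$. The set $\mathcal V(a)$ is stable under the coefficientwise action of $\Aut(\C/\Bbbk_0)$.
\end{theorem}
\begin{proof}
We use a formal version of the algebraic Sard theorem. Let $f$ be a power series over $R$ in finitely many graded variables $z_j$, all of whose numerical coefficients lie in $\Bbbk_0$. Let $z$ be a critical point of positive valuation. A derivation $\delta$ of $\C$ over $\Bbbk_0$ acts coefficientwise on $R$, and
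\[
\delta\bigl(f(z)\bigr)=\sum_j\delta z_j\cdot(\partial_{z_j}f)(z)=0 .
\]
A number which is transcendental over $\Bbbk_0$ is moved by some such derivation. So the coefficients of $f(z)$ are algebraic over $\Bbbk_0$. Moreover, $\Aut(\C/\Bbbk_0)$ permutes the critical points and their values. It remains to describe $\mathcal V(a)$ in terms of critical values.

Suppose that $[L]=0$, and take $\varepsilon=\int_C\zeta$. By (S6), $\varepsilon$ is affine in $t_0$, with slope $a'=\pm\int_C\gamma$. This slope has rational coefficients, by our choice of the $\gamma_j$ of degree $n+1$. Consider
\[
f(x,c)=S(x)|_{t_0-c}+c\,(a-a').
\]
Its critical points are the weak bounding cochains $(x,c)$ at which $\partial_{t_0}S=a-a'$, and there $f=\Phi$. By Theorem~\ref{compare}, its set of critical values is exactly $\mathcal V(a)$.

Suppose now that $[L]\neq0$. After adding a variable whose image in $R$ is zero, we may assume that some $\gamma_j$ has $\int_L\gamma_j=1$. Differentiate the identity $\frac12\langle m(b),m(b)\rangle=\Sigma$ in $t_0$ and in $t_j$, holding $b$ fixed. By (S6), we get
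\[
\langle1,m(b)\rangle=\pm\int_L\gamma,\qquad \langle1,\partial_{t_j}m(b)\rangle=\pm1,\qquad \langle\partial_{t_j}m(b),m(b)\rangle=\partial_{t_j}\Sigma .
\]
Thus every weak bounding cochain has the same curvature $c_0=\pm\partial_{t_j}\Sigma$, which is the image of a rational spherical series (cf.~\cite{ST23}).

Differentiating the $A_\infty$-relations in $t_j$ shows that the vector field $\partial_{t_j}m$ commutes with the vector field $m$, also at $t_0-c_0$. So for $v\in R$ of degree $1-n$ and positive valuation, the flow of $v\,\partial_{t_j}m$ preserves the bounding cochains at $t_0-c_0$. It therefore preserves~\eqref{shift}, while its time-one map changes $\langle1,b\rangle$ by $\pm v$. Hence every value of~\eqref{shift} is attained with $\langle1,b\rangle=a$.

The series $\varepsilon|_{t_0-c_0}$ involves only deleted monomials. By Theorem~\ref{compare}, $\mathcal V(a)$ is therefore obtained by deleting those monomials from the critical values of $f(x)=S(x)|_{t_0-c_0}+c_0a$.
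\end{proof}

\begin{corollary}\label{rational}
If $L$ is a rational homology sphere, then $\mathcal V(a)$ has at most one element, and the coefficients of this element lie in $\Bbbk_0$.
\end{corollary}
\begin{proof}
Uniqueness is the obstruction argument of~\cite{ST21}. Let $b$ and $b'$ be weak bounding cochains, of curvatures $c$ and $c'$, with $\langle1,b\rangle=\langle1,b'\rangle=a$. Let $e$ be the part of $b'-b$ of lowest valuation. In that valuation the Maurer--Cartan equations give $de=(c'-c)\cdot1$, so $de=0$. Also $\int_Le=0$. Since $L$ is a rational homology sphere, $e=d\xi+v\cdot1$ for some $\xi$ and some $v\in R$ of the same valuation as $e$.

Apply the gauge flow of $\xi$ to $b$, and then add $v\cdot1$. By unitality, the second step is a path of weak bounding cochains. It preserves $\langle1,b\rangle$ and $\Psi$, by~\eqref{overR} and $\langle1,1\rangle=0$. We have raised the valuation of $b'-b$ without changing $\Psi(b)$. By iteration, $\Psi(b)=\Psi(b')$.

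By Theorem~\ref{algebraic}, the single element of $\mathcal V(a)$ is fixed by $\Aut(\C/\Bbbk_0)$. The fixed field of this group is $\Bbbk_0$.
\end{proof}

For the trivial local system, $\Bbbk_0=\Q$. Theorem~\ref{algebraic} and Corollary~\ref{rational} then give Corollaries~\ref{introalg} and~\ref{introrat}.

\appendix
\section{Foundational input}\label{appendix}
Our theorems are deduced from (S1)--(S7). For general $(M,L,J)$ we take these data from Hirschi and Hugtenburg, as follows.
\begin{itemize}
\item The charts for disks, with their symmetries and submersive evaluation maps, are those of~\cite[Theorem 2.1]{HH3}. Their boundary strata are described in~\cite[\S2.2]{HH3}.
\item The charts for trees are the cubical cobordisms of~\cite[Theorem 4.1]{HH1}, restated in genus zero in~\cite[Proposition 2.2]{HH3}. Our arrows are their maps $\Pi_0$ and $\Pi_1$. These are composed of stabilizations and group enlargements, and a group enlargement does not change the underlying orbifold.
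\item The forms in (S4) are a Thom system~\cite[\S2.3]{HH3}.
\item Property (S5) records the orientation signs and covering degrees of these face maps, from which the structure equations of~\cite[\S3]{HH3} follow by Stokes' theorem. Property (S6) comes from compatibility with the forgetful maps~\cite[Lemma 2.3]{HH3}.
\item The pseudo-isotopies in (S7) are those of~\cite[Proposition 1.1]{HH3}, taken with interior marked points and the term $\fm_{-1}$, as in~\cite{ST22,ST23}. They are used only in Lemma~\ref{spheres}(b) and Theorem~\ref{wall}.
\end{itemize}

Two parts of our definition go beyond what is displayed in the summary~\cite[\S2.3]{HH3}. We treat both as part of the meaning of a coherent system, and our results for general $(M,L,J)$ rest on the construction of~\cite{HH1} understood in this way.
\begin{enumerate}[label=(\roman*)]
\item That summary gives $\Pi_0$ and $\Pi_1$ one edge at a time. Functoriality in (S3) says that the maps for different edges commute. This is the usual compatibility at corners, which underlies an inductive extension of Thom forms from the boundary.
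\item Smallness in (S4) and (S7) is our precise form of the convention that Thom forms are concentrated near the zero section. Some condition of this kind is needed for the de Rham counts themselves. For example, on the chart with $W=\R$ and $\sigma=\arctan$, an unrestricted Thom form can give any real number. By Lemma~\ref{supports}, every zero section has a small neighborhood. Smallness is also preserved when a Thom form is multiplied by a Thom form of a stabilizing bundle.
\end{enumerate}

Neither point arises under the regularity assumptions of~\cite{ST21,ST23}. There we take $E_\Gamma=0$, and let $W_\Gamma$ be the product of the moduli space of $\Gamma$ with one interval for each edge in state $\square$. All arrows of marked trees are isomorphisms, and they commute because gluing of stable maps is associative. The cubes form an outer collar on each moduli space, and we orient them as parts of this collar. Then (S5) is the orientation computation for boundary strata in~\cite{ST22}. Cubes of positive dimension contribute nothing to $I(\mathbf M)$, since the integrands are pulled back from spaces of smaller dimension. So the de Rham algebra is exactly that of~\cite{ST22}, and Theorem~\ref{algebraic} and Corollary~\ref{rational} apply to the invariants of Solomon and Tukachinsky without any virtual technique.

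\end{document}
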